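\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{conjecture}[lemma]{Conjecture}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\codim}{codim}

\title[Miyanishi's conjecture in higher degree and for algebraic spaces]{Miyanishi's conjecture in higher degree\\ and for algebraic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Sarkar's theorem on Miyanishi's conjecture in two directions. First, we allow endomorphisms of any degree. The set over which a dominant endomorphism of a $d$-dimensional variety fails to be finite is either empty or of dimension at least $d/2$. If this set has codimension $\geq 2$ and the variety is quasi-projective, then the endomorphism is quasi-finite. Second, we prove Miyanishi's conjecture for separated algebraic spaces that have dimension $\leq 3$ or Zariski locally carry a big line bundle.
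\end{abstract}
\maketitle

\section{Introduction}

A dominant endomorphism of a projective variety is always finite. On a non-complete variety, an endomorphism can contract subvarieties, and preimages can escape to infinity. The map $(x,y)\mapsto(x,xy)$ of $\A^2$ has both defects, and has them along a divisor. One may ask whether such defects can be confined to higher codimension.

In degree one this question is due to Miyanishi. Ax \cite{Ax} showed that an injective endomorphism of a variety is surjective, and Miyanishi proposed the following strengthening (see \cite{Kal}).

\begin{conjecture}\label{conj}
An endomorphism of a complex variety that is injective away from a closed subset of codimension $\geq2$ is an automorphism.
\end{conjecture}

Kaliman \cite{Kal} reduced the conjecture to normal varieties and settled the affine and complete cases. Further cases are treated in \cite{Das}, \cite{BD} and \cite{As}. The strongest earlier result is that of Sarkar \cite[Theorem A]{Sa}: over any field, the conclusion holds for birational endomorphisms of quasi-projective varieties. His proof also covers varieties with enough effective Cartier divisors \cite[Remark 2.3]{Sa}.

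Our first goal is to remove birationality. For a dominant endomorphism $\phi$ of $X$, let $N(\phi)$ be the complement of the largest open subset of $X$ over which $\phi$ is finite.

\begin{maintheorem}\label{A}
Let $X$ be a variety of dimension $d$ over any field, and let $\phi:X\to X$ be a dominant morphism of any degree.
\begin{enumerate}
\item Suppose $\codim N(\phi)\geq2$. If $X$ is quasi-projective, then $\phi$ is quasi-finite. If $X$ is normal, then $\phi$ is quasi-finite at every point of $\phi^n(X)$ for large $n$.
\item If $\dim N(\phi)<d/2$, then $\phi$ is finite.
\end{enumerate}
In particular, for $d\leq3$, a dominant endomorphism that is finite over the complement of a closed subset of codimension $\geq2$ is finite.
\end{maintheorem}

For birational $\phi$, Miyanishi's hypothesis gives $\codim N(\phi)\geq2$ on the normalization (Remark \ref{degone}). So the degree one case of (1), combined with Ax's theorem, recovers Sarkar's theorem. In higher degree Ax's theorem is not available, and in (2) its role is played by a consequence of the hard Lefschetz theorem. Part (2) assumes neither normality nor quasi-projectivity.

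Our second goal is to treat algebraic spaces. Here the mechanism of \cite{Sa} breaks down, because a small contraction need not change $\Cl/\mathrm{Pic}$. For instance, a factorial threefold with a node has small resolutions that are algebraic spaces. Call a line bundle $L$ \emph{big} if the function field is algebraic over the field of ratios $s/t$, where $s$ and $t\neq0$ are sections of the same positive power of $L$.

\begin{maintheorem}\label{B}
Let $X$ be an integral separated algebraic space of finite type over any field. Let $\phi:X\to X$ be a birational morphism that is quasi-finite outside a closed subset $E$ of codimension $\geq2$. Then $\phi$ is an automorphism in each of the following cases.
\begin{enumerate}
\item The normalization of $X$ is covered by Zariski open subsets that carry a big line bundle.
\item $\dim E\leq1$. This is automatic if $\dim X\leq3$.
\end{enumerate}
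Case (1) also holds for $X$ of finite type over $\Z$.
\end{maintheorem}

Case (1) includes normal algebraic spaces on which every Weil divisor is $\Q$-Cartier. It also includes every algebraic space with a generically finite morphism to a variety: take the trivial bundle on preimages of affine open sets. In particular it contains Conjecture \ref{conj}. Its proof compares the global class group with the dynamics of $\phi$ on the complete local ring of a periodic point.

Two questions remain open in dimension $d\geq4$. We do not know whether a nonempty $N(\phi)$ on a variety must contain a divisor. For algebraic spaces it need not, even when $\phi$ is \'etale and surjective (Remark \ref{example}). We also do not know whether Theorem \ref{B} holds with neither (1) nor (2) assumed.

We use the following conventions. A \emph{variety} is an integral separated scheme of finite type over a field, and morphisms are over that field. A \emph{space} is an integral separated algebraic space of finite type over a field or over $\Z$. Points need not be closed. We write $\Cl$ for the Weil divisor class group. It is finitely generated for integral schemes of finite type over $\Z$ \cite{Kahn}, and for varieties over a finitely generated field \cite[Lemma 2.1]{Sa}. Cohomology has coefficients in $\Q_\ell$, with $\ell$ invertible in the base field and Tate twists omitted. We put $h^i=\dim H^i$ and $h^i_c=\dim H^i_c$.

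\section{Proof of Theorem \ref{A}}

The set $N(\phi)$ contains $X\setminus\phi(X)$. Also $N(\phi^n)$ is contained in the union of the closures of $\phi^j(N(\phi))$ for $0\leq j<n$. Hence
\begin{equation}\label{iter}
\dim N(\phi^n)\leq\dim N(\phi).
\end{equation}

The proof rests on four lemmas. In the first three, $X$ is a normal variety over an algebraically closed field $k$, and $\phi$ is a dominant endomorphism with $\codim N(\phi)\geq2$. By \eqref{iter}, the iterates of $\phi$ satisfy the same hypothesis.

\begin{lemma}\label{cl}
The map $\phi$ contracts no divisor, so Weil divisors can be pulled back by $\phi$. Every finite subset of $\Cl(X)_\Q$ lies in a finite-dimensional subspace $V$ with $\phi^*V=V$.
\end{lemma}

\begin{proof}
Factor $\phi$ as $X\xrightarrow{h}X_1\xrightarrow{g}X$, where $g$ is the normalization of the target in the function field of the source. Then $g$ is finite, and $h$ is an isomorphism over the complement of $g^{-1}(N(\phi))$, a set of codimension $\geq2$. Restriction to this complement defines a map $h_*$ on divisors and on class groups.

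Choose a finitely generated subfield $K\subset k$ over which these data, the given classes, and the finitely many prime divisors contracted by $h$ are defined. Over $K$, consider the finite-dimensional spaces
\[
\Cl(X_K)_\Q\xrightarrow{\ g^*\ }\Cl(X_{1,K})_\Q\xleftarrow{\ h_*\ }\Cl(X_K)_\Q.
\]
The map $g^*$ is injective because $g_*g^*=\deg g$, and $h_*$ is surjective. Comparing dimensions, both are bijective.

Suppose $h$ contracts a prime divisor $P$. Then $h_*P=0$, so $rP=\dv(a)$ for some $r>0$ and some rational function $a$. The function $a$ has no zeros or poles on $X_1$. So it is a unit on $X_1$, hence on $X$, which is absurd. Thus $h$ identifies the prime divisors of $X$ and $X_1$, and $\phi^*=h_*^{-1}g^*$. Take for $V$ the image of $\Cl(X_K)_\Q$ in $\Cl(X)_\Q$.
\end{proof}

\begin{lemma}\label{qf}
There is an $n\geq 0$ such that $\phi$ is quasi-finite at every point of $\phi^n(X)$. If $X$ is quasi-projective, we can take $n=0$.
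\end{lemma}

\begin{proof}
Call $H$ a \emph{boundary divisor} of an affine open $U\subset X$ if $H$ is effective and its components are exactly the prime divisors in $X\setminus U$. We first prove a variant of van der Waerden's purity theorem.

\smallskip
\noindent\emph{Claim. Let $x\in U$ and $j\geq1$. If $H\sim_\Q(\phi^j)^*D$ and $D$ is $\Q$-Cartier at $\phi^j(x)$, then $\phi^j$ is quasi-finite at $x$.}
\smallskip

Factor $\phi^j=g\circ h$ as in Lemma \ref{cl}. Since $h_*H\sim_\Q g^*D$, a positive multiple of $h_*H$ has a local equation $a$ at $h(x)$. As $x\notin H$ and $h$ contracts no divisor, $a$ is a unit at $x$, hence at $h(x)$. So $h(x)\notin h_*H$. On the target of $h$, the elements of $\OO(U)$ have poles only along $h_*H$. Thus $\OO(U)\subset\OO_{h(x)}\subset\OO_x$. The second inclusion is local, so it is an equality. Hence $h$ is a local isomorphism at $x$, which proves the Claim.

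Cover $X$ by finitely many affine opens $U_i$ with boundary divisors $H_i$. Choose $V$ as in Lemma \ref{cl}, containing their classes. Let $C_x\subset V$ be the subspace of classes that are $\Q$-Cartier at $x$. Then $\phi^*C_{\phi(x)}\subset C_x$.

If $X$ is quasi-projective, we can choose the cover so that the $H_i$ are Cartier. The subspace $C=\bigcap_xC_x$ satisfies $\phi^*C\subset C$, so $\phi^*C=C$. Hence each $H_i$ lies in $\phi^*C$, and the Claim shows that $\phi$ is quasi-finite.

In general, only finitely many subspaces occur as $C_x$. Indeed, if $T\subset X$ is irreducible and closed with generic point $\eta$, then $C_x\subset C_\eta$ for $x\in T$. Equality holds on a dense open subset of $T$, since $C_\eta$ has finite dimension. Noetherian induction gives the finiteness.

Let $x\in\bigcap_n\phi^n(X)$. We show that $\phi$ is quasi-finite at $x$. The subspaces $(\phi^*)^jC_{\phi^j(x)}$ decrease, so they equal a fixed $W$ for large $j$. Then $(\phi^*)^{-j}W=C_{\phi^j(x)}$ takes finitely many values, so $W$ is periodic under $\phi^*$. Therefore, for a suitable iterate $\psi$ of $\phi$, the point $y=\psi(x)$ satisfies $\psi^*C_y=C_y$.

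The closed sets
\[
T_n=\overline{\textstyle\bigcup_{j\geq n}\psi^{-j}(x)}
\]
decrease, so they stabilize to some $T$. We have $\psi(T)\subset T$. For large $n$ the nonempty set $\psi^{-n}(x)$ lies in $T$, and hence $y\in T$. Choose $U_i\ni y$. Then $U_i$ contains a point $x'$ with $\psi^j(x')=x$ for some $j\geq1$. Since $y\notin H_i$, the class of $H_i$ lies in $C_y=(\psi^{j+1})^*C_y$. By the Claim, $\psi^{j+1}$ is quasi-finite on an open neighbourhood $O$ of $x'$.

The map $\psi^j|_O$ is quasi-finite and dominant with normal target, so it is open. Thus $\psi^j(O)$ is an open neighbourhood of $x$ on which $\psi$ has finite fibres. So $\psi$, and hence $\phi$, is quasi-finite at $x$.

Finally, let $E$ be the closed set where $\phi$ is not quasi-finite. The constructible sets $E\cap\phi^n(X)$ decrease and have empty intersection. By compactness of the constructible topology, one of them is empty.
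\end{proof}

\begin{lemma}\label{cover}
If $\phi$ is quasi-finite, then for some $r\geq1$ the variety $X$ is covered by quasi-projective open subsets $U$ with $\phi^{-r}(U)=U$.
\end{lemma}

\begin{proof}
Let $U$ be a nonempty quasi-projective open subset. Then $\phi^{-1}(U)$ is quasi-projective by Zariski's main theorem. We show that the open set $\phi(U)$ is quasi-projective as well.

Choose nonzero rational functions $s_i$ that embed $U$ in a projective space, and put $L=-\min_i\dv(s_i)$. The $s_i$ are sections of $\OO_X(L)$ that generate it on $U$. By Lemma \ref{cl}, after a Veronese re-embedding and a rescaling of the $s_i$, we may assume $L=\phi^*D$ for a Weil divisor $D$. The characteristic polynomial of $s_i$ over $\phi^*k(X)$ gives a relation
\begin{equation}\label{char}
s_i^e+\phi^*(a_{i1})s_i^{e-1}+\dots+\phi^*(a_{ie})=0,\qquad e=\deg\phi.
\end{equation}
Since $\phi$ is finite over every point of codimension one, $a_{ij}\in H^0(X,jD)$. Put $b_{ij}=a_{ij}^{e!/j}\in H^0(X,e!D)$.

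Let $x\in U$. By \eqref{char}, some $\phi^*b_{ij}$ does not vanish at $x$. Since $\phi$ is open and quasi-finite, every prime divisor through $\phi(x)$ is dominated by one through $x$. So the divisor of zeros of $b_{ij}$ misses $\phi(x)$. Hence the $b_{ij}$ define a morphism $\beta$ from $\phi(U)$ to a projective space.

By \eqref{char}, the graded algebra $S$ generated by the $s_i$ and the $\phi^*a_{ij}$ is finite over the subalgebra generated by the $\phi^*b_{ij}$. So $\beta\circ\phi|_U$ is the injective map $U\to\operatorname{Proj}S$ followed by a finite map. Thus $\beta$ is quasi-finite, and $\phi(U)$ is quasi-projective.

By Benoist's theorem \cite[Theorem 1]{Be}, a normal variety has only finitely many maximal quasi-projective open subsets. They cover $X$. For each such $U$, choose a maximal one $\tau(U)\supset\phi(U)$. Then $U\subset\phi^{-1}(\tau(U))$, and maximality forces equality. So $\tau$ is injective, hence a permutation. Take $r$ to be its order.
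\end{proof}

The last lemma bounds the number of small subvarieties that can be added to a given variety.

\begin{lemma}\label{HL}
Let $Y$ be a quasi-projective variety of dimension $d$ over an algebraically closed field. Let $U\subset Y$ be open, and suppose $Z=Y\setminus U$ has dimension $m<d/2$. Then the number of $m$-dimensional components of $Z$ is at most $h_c^{2m+1}(U)+h_c^{2d-2m}(U)$.
\end{lemma}

\begin{proof}
All the numbers involved are generically constant in families. So by spreading out we may work over $\overline{\F}_p$. Write $H_i$ for Borel--Moore homology, the dual of $H^i_c$. Let $\overline Y$ be a projective closure of $Y$, with hyperplane class $\eta$ and $\ell$-adic dualizing complex $\omega$. Put $i=d-2m>0$.

We claim that the class of any $m$-dimensional subvariety of $\overline Y$ lies in the image of
\[
\eta^i:H_{2d-2m}(\overline Y)\to H_{2m}(\overline Y).
\]
Choose an alteration $\pi:M\to\overline Y$ with $M$ smooth, projective and connected \cite{dJ}, and put $\mathcal K=R\pi_*\Q_\ell[d]$. By the decomposition theorem \cite[5.4.5]{BBD}, $\mathcal K\cong\bigoplus_jP_j[-j]$, where the $P_j$ are its perverse cohomology sheaves and are pure. The space $\operatorname{Hom}(\mathcal K,\omega[-d])=H^0(M)$ is one-dimensional, so the trace map $\mathcal K\to\omega[-d]$ factors through a single summand. On a dense open subset, $\mathcal K$ is perverse and the trace is nonzero. So this summand is $P_0$. We obtain a commutative square
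\[
\begin{array}{ccc}
H^{-i}(\overline Y,P_0)&\xrightarrow{\ \eta^i\ }&H^{i}(\overline Y,P_0)\\
\downarrow&&\downarrow\\
H_{2d-2m}(\overline Y)&\xrightarrow{\ \eta^i\ }&H_{2m}(\overline Y).
\end{array}
\]
The top arrow is an isomorphism by hard Lefschetz \cite[5.4.10]{BBD}. The right arrow has image $\pi_*H_{2m}(M)$. Every $m$-dimensional subvariety of $\overline Y$ is the image of one in $M$, so the claim follows.

Restricting to $Y$, the image of $H_{2m}(Z)\to H_{2m}(Y)$ has dimension at most $\dim H_{2d-2m}(Y)$. The group $H_{2d-2m}(Z)$ vanishes, so $H_{2d-2m}(Y)$ injects into $H_{2d-2m}(U)$. The $m$-dimensional components of $Z$ form a basis of $H_{2m}(Z)$. The bound now follows from the exact sequence
\[
H_{2m+1}(U)\to H_{2m}(Z)\to H_{2m}(Y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $\widetilde X$ be the normalization of $(X_{\bar k})_{\rm red}$. The map $\phi$ lifts to $\widetilde X$ and permutes its components, so some iterate preserves each of them. By \eqref{iter}, the hypotheses on $N(\phi)$ pass to this iterate. If it is finite or quasi-finite, so is $\phi$. If $X$ is normal, then $\widetilde X\to X_{\bar k}$ is a homeomorphism, so the second assertion of (1) descends too. We may therefore assume that $k=\bar k$ and $X$ is normal. Then (1) is Lemma \ref{qf}.

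We prove (2) in three steps. The first covers $d\leq1$. For $d\geq2$ the hypothesis gives $\codim N(\phi)\geq2$, so the lemmas apply.

\smallskip
\emph{Step 1: $X$ is quasi-projective and $\phi$ is quasi-finite.} Factor $\phi^n$ as $X\to X_n\to X$, where $X_n$ is the normalization of the target in the function field of the source. Each $X_n$ is finite over $X$, hence quasi-projective. The composite of $X_n\to X$ with $\phi$ is quasi-finite and factors through $X_{n+1}$. So Zariski's main theorem gives open immersions
\[
X=X_0\subset X_1\subset X_2\subset\cdots.
\]
By transitivity of normalization, $\phi^n:X\to X\subset X_1$ extends to a finite surjection $X_{n+1}\to X_1$, and the preimage of $X$ is $X_n$. Hence $X_{n+1}\setminus X_n$ is finite and surjective over $X_1\setminus X$.

Suppose $\phi$ is not finite. Then $X_1\setminus X$ is nonempty, of some dimension $m\leq\dim N(\phi)<d/2$. So $X_n\setminus X$ has dimension $m$ and at least $n$ components of that dimension. For large $n$ this contradicts Lemma \ref{HL}, applied with $U=X$ and $Y=X_n$.

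\smallskip
\emph{Step 2: $\phi$ is quasi-finite.} By \eqref{iter} and Step 1, $\phi^r$ is finite over each open set of Lemma \ref{cover}. So $\phi^r$ is finite, and hence so is $\phi$.

\smallskip
\emph{Step 3: the general case.} Let $E$ be the set where $\phi$ is not quasi-finite, and take $n\geq1$ as in Lemma \ref{qf}. Then $\phi^{-j}(E)=\varnothing$ for $j\geq n$. So
\[
X'=X\setminus\textstyle\bigcup_{j\geq0}\phi^{-j}(E)
\]
is open and contains $\phi^n(X)$, and $\phi$ restricts to a quasi-finite endomorphism $\phi'$ of $X'$. We have
\[
X\setminus X'\subset N(\phi^n),\qquad N(\phi')\subset N(\phi)\cup\overline{\phi(X\setminus X')}.
\]
Thus $\dim N(\phi')<d/2$, and $\phi'$ is finite by Step 2. The composite $X'\hookrightarrow X\xrightarrow{\phi^n}X'$ is then finite, so the inclusion $X'\hookrightarrow X$ is proper. Hence $X'=X$.
\end{proof}

\begin{remark}\label{degone}
Let $X$ be normal over $k=\bar k$, and let $\phi$ be birational and contract no divisor. Then $\codim N(\phi)\geq2$; compare \cite[Lemma 3]{Kal}. Indeed, a prime divisor $P\subset N(\phi)$ would have $\phi^*P=0$. Over a finitely generated field of definition, $\phi^*$ is surjective on the class group, hence injective. So $P=\dv(a)$ with $\phi^*a$ a unit. Since $\phi^*$ is injective on the finitely generated group $\OO(X)^\times/k^\times$, a power of $\phi^*a$ is the pullback of a unit. Then $a$ is a unit, a contradiction.
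\end{remark}

\section{Proof of Theorem \ref{B}}

Let $f$ be a birational morphism of normal spaces, with quasi-finite locus $O$. Zariski's main theorem and separatedness give:
\begin{equation}\label{zmt}
f|_O\text{ is an open immersion, and }f^{-1}(f(O))=O.
\end{equation}
Each case of the theorem needs one lemma.

\begin{lemma}\label{fixed}
Let $X$ be a normal space of finite type over $\Z$, and $\phi$ a birational endomorphism that contracts no divisor. Let $x\in X(\F_q)$ be fixed by $\phi$. If some Zariski neighbourhood of $x$ carries a big line bundle $L$, then $\phi$ is \'etale at $x$.
\end{lemma}

\begin{proof}
We may assume $d=\dim X\geq2$. Choose a connected affine \'etale neighbourhood $(U,u)$ of $x$ with residue field $\F_q$ at $u$. Let $(R,\m)$ be the completion of $\OO_{U,u}$. By excellence, $R$ is a normal domain of dimension $d$. The map $\phi$ induces a local endomorphism $\sigma$ of $R$. Each ring $R/\m^j$ is finite, so $\sigma^{n!}$ converges to an idempotent local endomorphism $e$ of $R$.

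It suffices to show that $e$ is injective. For then $e$ is the identity, $\sigma$ is bijective on each $R/\m^j$, and $\phi$ is \'etale at $x$.

The group $\Cl(X)$ is finitely generated, since this holds for a dense open subscheme. Let $C\subset\Cl(X)$ be the subgroup of classes that are Cartier at $x$, so $\phi^*C\subset C$. By \eqref{zmt}, every Weil divisor $P$ satisfies $P=\phi^*\phi_*P$, where $\phi_*$ is the birational transform. So $\phi^*$ is surjective on $\Cl(X)/C$, and therefore injective.

Let $P$ be an effective Weil divisor on $X$ that is Cartier at $x$, with local equation $a\in\OO_{U,u}$. By the injectivity just proved, each $\phi^n_*P$ is Cartier at $x$. Let $a_n\in R$ be its local equation. Then $a=v_n\sigma^n(a_n)$ with $v_n\in R^\times$. Given $j$, choose $n$ with $\sigma^n=e$ on $R/\m^j$. Modulo $\m^j$ we get
\[
e(a)\equiv e(v_n)e(a_n)\equiv e(v_n)v_n^{-1}a.
\]
Since $R^\times$ is compact, it follows that
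\begin{equation}\label{unit}
e(a)\in R^\times a.
\end{equation}

Let $w$ be the valuation of an exceptional prime divisor on the normalized blow-up of $u\in U$. Its residue field has transcendence degree $d-1$ over $\F_q$. The function field of $U$ is algebraic over the field of ratios of sections of powers of $L$. So there are such ratios $f_1,\dots,f_{d-1}$ with $w(f_i)=0$ and with algebraically independent residues. Apply \eqref{unit} to the closures in $X$ of the zero divisors of these sections. We can then write $f_i=c_i/c_i'$ with $c_i,c_i'\in\OO_{U,u}$ and
\[
e(c_i)\in R^\times c_i,\qquad e(c'_i)\in R^\times c'_i.
\]

Let $S$ be the image of $e(R)$ under the natural map $R\to\widehat{\OO}_w$. It is a Noetherian local domain with finite residue field, dominated by $\widehat{\OO}_w$. Its fraction field contains each $f_i$ up to the image of a unit of $R$, and such units have residues in $\F_q^\times$. So the valuation induced by $w$ on $\operatorname{Frac}S$ has residual transcendence degree at least $d-1\geq1$. It is nontrivial, since otherwise $S$ would be a finite field.

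By Abhyankar's inequality \cite[Theorem 1]{Ab}, the rational rank plus the residual transcendence degree of this valuation is at most $\dim S$. Hence $\dim S\geq d$. But $S$ is a quotient of $R/\ker e$, and $R$ is a domain of dimension $d$. So $\ker e=0$.
\end{proof}

\begin{lemma}\label{curves}
Let $Y$ be a space of dimension $d\geq3$ over an algebraically closed field. Let $U\subset Y$ be open, and suppose $Z=Y\setminus U$ has dimension $\leq1$. Then $Z$ has at most $h^3_c(U)+h^2(U)+1$ components of dimension one.
\end{lemma}

\begin{proof}
Let $Z_1,\dots,Z_n$ be these components. There is an exact sequence
\[
H^2_c(Y)\to H^2_c(Z)=\Q_\ell^n\to H^3_c(U).
\]
Let $W$ be the kernel of $H^2_c(Y)\to H^2(U)$. It suffices to show that the image of $W$ in $\Q_\ell^n$ has dimension at most one.

Choose a compactification $\overline Y$ \cite{CLO}. By Chow's lemma and \cite{dJ}, there is an alteration $\pi:M\to\overline Y$ with $M$ smooth and projective. Let $\Lambda$ be the vector space of $\Q$-divisors on $M$ that are supported outside $\pi^{-1}(U)$ and have degree zero on every curve that is contracted by $\pi$ or lies over $\overline Y\setminus Y$.

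For $\xi\in W$, let $\bar\xi$ be its image in $H^2(\overline Y)$. The class $\pi^*\bar\xi$ vanishes on $\pi^{-1}(U)$, so it is a $\Q_\ell$-combination of classes of divisors in the complement. It has degree zero on the curves just listed. These are rational linear conditions, so $\pi^*\bar\xi$ is represented by an element of $\Lambda\otimes\Q_\ell$. The $i$-th coordinate of $\xi$ in $\Q_\ell^n$ is a fixed multiple of the degree of $\pi^*\bar\xi$ on a curve dominating $\overline{Z_i}$. So it suffices to show that $\Lambda$ has dimension at most one modulo numerical equivalence.

Let $D\in\Lambda$. Its restriction to $\pi^{-1}(Y)$ lies over $Z$, which has codimension $\geq2$. So this restriction is exceptional and numerically trivial over the Stein factorization of $\pi^{-1}(Y)\to Y$. It vanishes by the negativity lemma \cite[Lemma 3.39]{KM}, applied \'etale locally. Thus $D$ lies over $\overline Y\setminus Y$. For $H$ ample on $M$ we get $D\cdot D'\cdot H^{d-2}=0$ for all $D,D'\in\Lambda$. By the Hodge index theorem this form has signature $(1,\rho(M)-1)$ on numerical classes, so an isotropic subspace has dimension at most one.
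\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
It is enough to prove that $\phi$ is finite. In that case the sheaves $\OO_X\subset\phi_*\OO_X\subset\phi^2_*\OO_X\subset\cdots$ lie in the integral closure of $\OO_X$, which is coherent. The chain stabilizes, so $\phi^n_*(\phi_*\OO_X/\OO_X)=0$ for some $n$. Hence $\phi_*\OO_X=\OO_X$ and $\phi$ is an automorphism. Finiteness can be checked on the normalization, so we assume $X$ is normal.

\smallskip
\emph{Case (1).} If $X$ is over a field, spread out $X$, $\phi$, $E$, a finite open cover, the line bundles, and finitely many sections witnessing bigness over a finitely generated subring of the field. After localizing this subring, the model is normal and satisfies all the hypotheses. So we may assume $X$ is of finite type over $\Z$.

Apply Lemma \ref{fixed} to the iterates of $\phi$. It shows that $\phi$ is quasi-finite at every periodic point of the finite set $X(\F_q)$. Each periodic point is the image of a periodic point, and by \eqref{zmt} it has no other preimage. Every orbit in a finite set reaches a periodic point, so all points of $X(\F_q)$ are periodic. This holds for all $q$. Hence $\phi$ is an open immersion whose image contains all closed points, so it is an automorphism.

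\smallskip
\emph{Case (2).} As in the proof of Theorem \ref{A}, we may assume the field is algebraically closed. If $\phi$ is not an automorphism, then neither is its specialization at a general closed point of a spreading out, and this specialization satisfies the same hypotheses. So we may work over $\overline{\F}_p$. Shrink $E$ to the set where $\phi$ is not quasi-finite. It is a union of contracted curves.

Closed points have finite orbits, so $S=\bigcup_{j\geq1}\phi^j(E)$ is finite. Put $U=X\setminus S$. Then $\phi^{-1}(U)\subset U$, and $\phi^{-1}(U)\to U$ is an open immersion by \eqref{zmt}. Let $Z$ be the complement in $U$ of its image. Over every finite field of definition, $Z$ and $\phi^{-1}(S)\setminus S$ have the same number of points. If $E$ is empty, then $S$ and $Z$ are empty and we are done. Otherwise $\dim X\geq3$, and $\dim Z=1$ by the Lang--Weil estimates.

Take copies $U_0,\dots,U_n$ of $U$. For $i<j$, glue $U_i$ to $U_j$ by the open immersion $\phi^{j-i}:\phi^{-(j-i)}(U)\to U$. These gluings are compatible. Their graphs are closed in $U\times U$, because each $\phi^{j-i}$ is a morphism on the separated space $X$. So the result $Y$ is separated. The complement $Y\setminus U_0$ is the disjoint union of the $n$ locally closed sets $U_j\setminus U_{j-1}\cong Z$. For large $n$ this contradicts Lemma \ref{curves}.
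\end{proof}

\begin{remark}\label{example}
There is a normal four-dimensional space $X$ over $\mathbb C$ with a surjective \'etale endomorphism $\phi$ such that $N(\phi)\cong\A^2$.

Let $\mathcal A\to C$ be the universal abelian surface over a compact Shimura curve, attached to an indefinite quaternion division algebra over $\Q$ and a fine level structure. The quaternion action splits its Lie algebra as $L\oplus L$, and $\deg L<0$. Let $T$ be the total space of $L$, and let $T\to B$ contract the zero section $C$ to the vertex of a normal affine cone. In $\mathcal A_T=\mathcal A\times_CT$, let $\Delta\cong\mathcal A$ be the preimage of $C\subset T$. Blow up the zero section of $\Delta\to C$ in $\mathcal A_T$, remove the strict transform of $\Delta$, and call the result $Y$.

The same operation on $(L\oplus L)\times_CT$ yields $T\times\A^2$. So the formal exponential map identifies the completion of $Y$ along its exceptional divisor with the completion of $T\times\A^2$ along $C\times\A^2$. By Artin's theorem that formal contractions are algebraic \cite[Theorem 3.1]{Ar}, there is a proper contraction $Y\to X$ which is formally $T\times\A^2\to B\times\A^2$. The algebraic space $X$ is normal and separated, and is the disjoint union of the open set $\mathcal A_T\setminus\Delta$ and a closed copy of $\A^2$.

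Multiplication by $2$ lifts to $Y$ and respects the contracted fibres, so it descends to an endomorphism $\phi$ of $X$. On $\mathcal A_T\setminus\Delta$ it is finite \'etale of degree $16$. Along $\A^2$ it is formally $(b,z)\mapsto(b,2z)$. So $\phi$ is \'etale and surjective, but each point of $\A^2$ has only one preimage. Hence $N(\phi)=\A^2$. Artin's theorem gives only an algebraic space, so this does not settle the question for varieties.
\end{remark}

\section{Acknowledgement}

Several ideas above are borrowed. Attacking Miyanishi's conjecture through the finite generation of class groups over a field of definition is the idea of Sarkar \cite{Sa}. The stratification by the spaces $C_x$ is a simple case of one due to Boissi\`ere, Gabber and Serman, recalled in \cite{Be}. The claim in Lemma \ref{HL} is a form of the lifting of cycle classes to intersection homology \cite{BBFGK}. Reduction to finite fields goes back to Ax \cite{Ax}, and the homological count of the components lost under iteration to Borel \cite{Bo}.

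\end{document}
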